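# The Dirichlet-to-Neumann map for the integrable spin-1 Gross–Pitaevskii equations on the half-line at the critical regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Dirichlet problem for the integrable spin-1 Gross–Pitaevskii (GP) equations on the half-line. Its $4\times4$ Riemann–Hilbert (RH) formulation involves the unknown Neumann value, which must be found from the global relation. For Schwartz initial data, either sign of the nonlinearity and any final time $T$, we prove that the Dirichlet-to-Neumann map extends to a real analytic map on the whole scaling-critical Besov space $B^0_{2,1}(0,T)$. No smallness and no hypothesis on the zeros of the spectral functions is required. For zero initial data, the perturbation series converges in a ball whose radius is independent of $T$. The space is optimal, since the cubic term is unbounded on $B^0_{2,r}$ for every $r>1$.

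**The unified transform expresses the solution of an integrable boundary value problem through more boundary values than can be prescribed. For the spin-1 GP equations, the missing values have been characterized by integral equations that were solved as formal series in a small amplitude. Here we show that, on a rotated half-plane of the spectral parameter, the global relation behaves like a semilinear heat equation. This gives a convergent construction of the missing values for data of any size, down to the regularity at which the perturbation series itself breaks down.**

## 1. Introduction

The unified method of Fokas [1] extends the inverse scattering transform to initial-boundary value problems. It was implemented for the nonlinear Schrödinger (NLS) equation in [2] and for $3\times3$ Lax pairs in [3]. Yan [4] applied it to the integrable spin-1 GP equations [5], which we write as

$$
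iQ_t+Q_{xx}-2\alpha QQ^\dagger Q=0,\qquad Q=\begin{pmatrix}q_1&q_0\\ q_0&\beta q_{-1}\end{pmatrix},\qquad \alpha^2=\beta^2=1, \tag{1.1}
$$

for $x>0$ and $0<t<T$. The matrix in [4] is ${\rm diag}(1,\beta)Q$. The initial, Dirichlet and Neumann values are the symmetric matrices

$$
Q(x,0)=Q_{\rm in}(x)\in\mathcal S(\mathbb R^+),\qquad Q(0,t)=g(t),\qquad Q_x(0,t)=h(t).
$$

The case $q_0=q_{-1}=0$ is the scalar NLS equation.

Theorem 3.1 of [4] recovers a smooth solution, assumed to exist, from an RH problem built from $Q_{\rm in}$, $g$ and $h$. Theorem 4.2 of [4] eliminates $h$ by nonlinear integral equations, assuming that a spectral function has no zeros. These equations are then solved order by order, without a convergence proof. For the scalar equation, such characterizations are due to Degasperis, Manakov and Santini [6], Boutet de Monvel, Fokas and Shepelsky [7], and Fokas and Lenells [8].

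For the scalar equation, PDE methods also provide $h$. Solutions in $H^s$ correspond to $g\in H^\sigma$ with $\sigma=(2s+1)/4$. Holmer [9] constructed local solutions for $s\geq0$ by contraction, which gives convergent expansions for small data with $\sigma\ge1/4$. Large global solutions are known for $s\geq1$ [10, 11]. The recent one-dimensional global theory for $0\le s<1$ in [12] covers at most quadratic nonlinearities. Smooth decaying data at large times are treated in [13, 14]. On the whole line, the equation is well posed for $s>-1/2$ [15], but the flow is not uniformly continuous for $s<0$ [16, 17].

The scaling of (1.1) preserves $\|g\|_{L^2}$, so the critical exponent is $\sigma=0$, that is, $s=-1/2$. We solve the global relation at this exponent.

- The map $g\mapsto h$ is real analytic on all of $B^0_{2,1}(0,T)$, and hence on $H^\sigma(0,T)$ for every $\sigma>0$ (Theorem 4.1).
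- For $Q_{\rm in}=0$, the perturbation series converges geometrically under a scale-invariant smallness condition (Theorem 4.3).
- The space $B^0_{2,1}$ cannot be replaced by $B^0_{2,r}$ with $r>1$, in particular not by $L^2$ (Theorem 4.4).

To our knowledge, these results are new also for the scalar equation.

Several tools are borrowed. The Riccati evolution of the Weyl function and the associated Hermitian form are classical; see [18] for the matrix NLS equation. Closing the evolution of the spectral data by eliminating $h$ goes back to [6]. For linear equations, contours are moved into sectors of decay in [19]. We also use $\bar\partial$-extensions as in [20] and a variant of the sectorial functional calculus [21]. Our spaces $X,Y$ are elementary substitutes for the spaces $U^2,DU^2$ of [22], and Proposition 2.2 is related to the local smoothing estimates of [15].

Sec. 2 introduces the Weyl function and proves an a priori estimate that does not involve $h$. Sec. 3 solves the global relation on a unit time interval. Sec. 4 contains the main theorems.

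## 2. The spectral analysis of the Lax pair

We write $|\cdot|$ for the operator norm of a matrix, and $A\lesssim B$ if $A\le CB$ with an absolute constant.

### (a) Smooth solutions

We call $g\in C^\infty[0,T]$ *compatible* if its Taylor series at $t=0$ is the one that (1.1) computes from $Q_{\rm in}$. The following is the matrix version of the argument in [10, 11].

**Proposition 2.1.** *For compatible $g$, Eq. (1.1) has a unique solution $Q\in C^\infty([0,T];\mathcal S(\mathbb R^+))$ with data $(Q_{\rm in},g)$.*

**Proof.** Subtract a smooth, rapidly decaying function with boundary value $g$ and the correct Taylor series at $t=0$. Standard semigroup theory in the algebra $H^1_0$ gives a unique local solution, which persists while its $H^1$ norm is bounded. Smoothness and decay follow from the linear equations obtained by differentiating in $t$ and multiplying by powers of $x$. Symmetry follows from uniqueness.

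Put $M=\int{\rm tr}\,Q^\dagger Q$, $E=\int{\rm tr}\,[Q_x^\dagger Q_x+\alpha(Q^\dagger Q)^2]$ and $P={\rm Im}\int{\rm tr}\,Q^\dagger Q_x$. Then

$$
M'=2\,{\rm Im\,tr}\,g^\dagger h,\quad E'=-2\,{\rm Re\,tr}\,h^\dagger g_t,\quad P'={\rm tr}\,[h^\dagger h-\alpha(g^\dagger g)^2]-{\rm Im\,tr}\,g^\dagger g_t .
$$

Let $H$ and $\gamma$ be the $L^2(t_0,t)$ norms of $h$ and $g$. The first two identities and the Gagliardo–Nirenberg inequality give $M\lesssim K+\gamma H$ and $\|Q_x\|_2^2\lesssim K(1+H)+M^3$, where $K$ depends on $g$ and $Q(t_0)$. The third then gives

$$
H^2\lesssim K+M^{1/2}\|Q_x\|_2\lesssim K'(1+H)+\gamma^2H^2 .
$$

This bounds the $H^1$ norm when $\gamma$ is below an absolute constant. Finitely many such intervals cover $[0,T]$. $\square$

### (b) The Weyl function and the global relation

Let $c=\binom{b}{a}$, with $2\times2$ blocks, be the last two columns of the eigenfunction $\mu_3$ of [4]. Thus $c\to\binom{0}{\mathbb I}$ as $x\to\infty$, and $c$ is analytic for ${\rm Im}\,k>0$. The Lax pair reads

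$$
b_x+2ikb=Qa,\qquad a_x=\alpha Q^\dagger b, \tag{2.1}
$$

and, at $x=0$,

$$
b_t+4ik^2b=(2kg+ih)a-i\alpha gg^\dagger b,\qquad a_t=\alpha(2kg^\dagger-ih^\dagger)b+i\alpha g^\dagger g\,a. \tag{2.2}
$$

We use interchangeably the variables

$$
k=\xi+i\eta,\qquad p=2k/\omega,\qquad \omega=e^{i\pi/4},\qquad p^2=-4ik^2 .
$$

The Weyl function $\varphi^Q=ba^{-1}|_{x=0}$ is defined for large $k$ with $\eta\ge0$. It is symmetric, because $a^Tb-b^Ta$ solves $w_x+2ikw=0$ and vanishes at $x=\infty$. By (2.2), it solves

$$
\varphi_t-p^2\varphi=\omega p\,g+ih+N,\qquad
N=-i\alpha(gg^\dagger\varphi+\varphi g^\dagger g)-\alpha\varphi(\omega p\,g^\dagger-ih^\dagger)\varphi . \tag{2.3}
$$

In these terms, the global relation requires $\varphi$ to tend to zero as $k\to\infty$ in the first quadrant, although $e^{p^2t}$ grows there. We impose this condition on a larger set, the half-plane

$$
\Sigma=\{{\rm Re}\,p\geq1\}=\bigcup_{j\ge0}A_j,\qquad A_j=\{p\in\Sigma:2^j\le|p|\le2^{j+1}\}.
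$$

In $\Sigma$ we have $-\pi/4<\arg k<3\pi/4$. Along $\partial\Sigma$, the factor $e^{p^2t}$ decays like the symbol of the heat semigroup.

To extend $\varphi^Q$ to $\eta<0$, we use the standard expansion

$$
\varphi^Q=\sum_{n=1}^{20}\frac{\varphi^{(n)}(t)}{k^{n}}+\varrho(t,k),\qquad \varrho,\ \varrho_t,\ \varrho_k,\ \varrho_{tk}=O(|k|^{-21}),\qquad \eta\geq 0 .
$$

It holds because a truncated formal series solves (2.1) up to a Schwartz error of any desired order in $1/k$, and the Volterra equation for the difference can be differentiated in $t$ and $k$.

For $\eta<0$, we replace $\varrho$ by $\theta(8\xi\eta)\varrho(t,\xi)$, where $\theta$ is smooth, $\theta(0)=1$, and $\theta=0$ on $(-\infty,-1]$. The extension is continuous. Both $\bar\partial\varphi^Q$ and $\partial_t\bar\partial\varphi^Q$ are $O(|p|^{-20})$ and are supported in

$$
\Omega=\{p\in\Sigma:\ {\rm Im}\,p<0,\ -1\le{\rm Re}\,p^2\le0\}.
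$$

The extension need not solve (2.3) for $\eta<0$. Its value at $t=0$ depends only on $Q_{\rm in}$ and is denoted by $\varphi_{\rm in}$.

### (c) An estimate without the Neumann value

For columns $c,c'$ taken at $k,k'$, put $\langle c',c\rangle=a'^\dagger a-\alpha b'^\dagger b$. Direct differentiation using (2.1) and (2.2) gives, at $x=0$,

$$
\langle c',c\rangle=\mathbb I-2i\alpha(k-\bar k')\int_0^\infty b'^\dagger b\,dx\qquad({\rm Im}\,k,\ {\rm Im}\,k'\geq0), \tag{2.4}
$$

$$
\partial_t\langle c',c\rangle=2\alpha(k-\bar k')\big[2i(k+\bar k')b'^\dagger b+a'^\dagger g^\dagger b-b'^\dagger ga\big]. \tag{2.5}
$$

The Neumann value has cancelled. For $k'=k$ and $b=\varphi a$, Eq. (2.5) becomes

$$
\partial_t\langle c,c\rangle=4\alpha\eta\,a^\dagger Fa,\qquad F=-4\xi\varphi^\dagger\varphi+i(g^\dagger\varphi-\varphi^\dagger g). \tag{2.6}
$$

Let $m(t,k)$ be the positive part of the largest eigenvalue of $F$. Then

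$$
m\le\frac{|g|^2}{4\xi}\quad\text{if }\xi>0,\qquad\qquad F=0\quad\text{if }2ik\varphi=g. \tag{2.7}
$$

**Proposition 2.2.** *Let $\varepsilon>0$ be smaller than an absolute constant, and let $\kappa\geq\kappa_0(\varepsilon,Q_{\rm in})$. Let $Q$ be a solution as in Proposition 2.1. Suppose that $\varphi$ is a symmetric solution of (2.3) on $[0,t_*]\times\kappa\Sigma$, with $\varphi(0)=\varphi_{\rm in}$, $|\varphi|\le1/2$, and $b=\varphi a$ for $\eta\ge0$. Suppose also that*

$$
\xi\int_0^{t_*}m(t,k)\,dt\le\varepsilon^2\qquad\text{for } p\in\kappa\Sigma,\ |\eta|\le\xi. \tag{2.8}
$$

*Then, for $t\le t_*$ and $j\geq0$,*

$$
{\rm diam}\,\varphi(t,\kappa A_j)\lesssim\varepsilon,\qquad |\bar\partial\varphi(t,p)|\lesssim|\bar\partial\varphi_{\rm in}(p)| .
$$

**Proof.** Choose $\kappa_0$ so that $|\varphi_{\rm in}|\le\varepsilon^2$ on $\kappa\Sigma$, and so that, at $t=0$ and for $\eta\ge0$, both $|c-\binom0{\mathbb I}|$ and $|k|\int|b|^2dx$ are at most $\varepsilon^2$ there. For $\eta<0$, define

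$$
a_t=Ra,\quad a(0)=\mathbb I,\quad b=\varphi a,\qquad R=\alpha(2kg^\dagger-ih^\dagger)\varphi+i\alpha g^\dagger g .
$$

Then $c$ solves (2.2) throughout $\kappa\Sigma$. It has rank two, so $a$ is invertible, and $\frac34a^\dagger a\le\langle c,c\rangle\le\frac54a^\dagger a$.

*Step 1: an algebraic fact.* Let $c_0=\binom{\varphi_0a_0}{a_0}$, with $|\varphi_0|\le1/2$ and $a_0$ invertible. Any column splits as $c=c_0W+d$, where $W=\langle c_0,c_0\rangle^{-1}\langle c_0,c\rangle$ and $\langle c_0,d\rangle=0$. The last condition means $d=\binom{d_1}{\alpha\varphi_0^\dagger d_1}$. Hence

$$
\tfrac35\,d^\dagger d\le-\alpha\langle d,d\rangle=\alpha\big(W^\dagger\langle c_0,c_0\rangle W-\langle c,c\rangle\big). \tag{2.9}
$$

In particular, $c=c_0+O(\varepsilon)$ whenever $\langle c_0,c_0\rangle$ and $\langle c_0,c\rangle$ equal $\mathbb I+O(\varepsilon^2)$ and $\alpha(\langle c,c\rangle-\mathbb I)\ge-O(\varepsilon^2)$.

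*Step 2: the sector $0\le\eta\le\xi$.* Put $\Gamma=\int_0^\infty b^\dagger b\,dx$. By (2.4), $\langle c,c\rangle=\mathbb I+4\alpha\eta\Gamma$. By (2.6), and by continuity at $\eta=0$,

$$
\Gamma_t=a^\dagger Fa\le\tfrac43m(\mathbb I+4\eta\Gamma).
$$

Gronwall's inequality and (2.8) give $|k||\Gamma|\lesssim\varepsilon^2$. By (2.4) and the Cauchy–Schwarz inequality, $\langle c',c\rangle=\mathbb I+O(\varepsilon^2)$ for any two points of $\kappa A_j$ in this sector.

*Step 3: the region $\eta\ge0$.* Let $k_0=2^j\kappa$, which corresponds to a point of $\kappa A_j$, and put $f(k)=\langle c(k_0),c(k)\rangle$. We have $\langle c(k_0),c(k_0)\rangle=\mathbb I$, and $\alpha(\langle c,c\rangle-\mathbb I)\ge0$ in the whole upper half-plane. Thus (2.9) gives $\alpha(f^\dagger f-\mathbb I)\ge0$ there.

Consequently $\mathbb I-f^{-\alpha}$ is analytic with nonnegative Hermitian part. By Step 2, it is $O(\varepsilon^2)$ at $k=\omega k_0$. By the Herglotz representation, it is $O(\varepsilon^2)$ for $k_0/2\le|k|\le k_0$ and $\pi/4\le\arg k\le3\pi/4$. Steps 1 and 2 now give $c(k)=c(k_0)+O(\varepsilon)$ on $\kappa A_j\cap\{\eta\ge0\}$.

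*Step 4: the region $\eta<0$.* Here $\bar k$ lies in the same block and in the sector of Step 2. By (2.5), $\langle c(\bar k),c(k)\rangle$ is constant in time, so it equals $\mathbb I+O(\varepsilon^2)$. By (2.6),

$$
\alpha\,\partial_t\langle c,c\rangle\ge-\tfrac{16}3|\eta|\,m\,\langle c,c\rangle,
$$

and hence $\alpha(\langle c,c\rangle-\mathbb I)\ge-O(\varepsilon^2)$. Step 1 gives $c(k)=c(\bar k)+O(\varepsilon)$.

Thus $c=c(k_0)+O(\varepsilon)$ on all of $\kappa A_j$. Since $a(k_0)^\dagger a(k_0)\geq\frac45\mathbb I$, we obtain $|a^{-1}|\lesssim1$ and the first assertion.

Finally, for $\eta<0$, the function $\nu=\bar\partial\varphi$ solves $\nu_t=p^2\nu-R^T\nu-\nu R$. Therefore $a^T\nu a=e^{p^2t}\nu(0)$, and $|e^{p^2t}|\le1$ there. $\square$

## 3. The global relation as a parabolic problem

In this section the time interval is $[0,1]$.

### (a) The function spaces

Extend $f$ by zero to $\mathbb R$. Let $f_l$ be its Fourier restriction to $4^{l-1}<|\tau|\le4^l$, or to $|\tau|\le1$ if $l=0$. The space $Z=B^0_{2,1}(0,1)$ has norm $\sum_l\|f_l\|_2$. Taking the $\ell^r$ norm instead defines the $B^0_{2,r}$ norm. We use two standard facts: $C_c^\infty(0,1)$ is dense in $Z$, and indicators of intervals are uniformly bounded multipliers on $B^0_{2,1}(\mathbb R)$. Both follow by interpolation between $H^{\pm1/4}$.

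Call $u\in H^1(0,1)$ a *$j$-atom* if $2^j\|u\|_2+2^{-j}\|u'\|_2\le1$. Atoms satisfy $\|u\|_\infty\lesssim1$. Let $X$ consist of the sums $u_*+\sum_{j\ge0}\lambda_ju_j$, with $u_*\in W^{1,1}$ and $j$-atoms $u_j$. Its norm is the infimum of $\|u_*\|_{W^{1,1}}+\sum|\lambda_j|$. Put $Y=\{u':u\in X\}$, with $\|u'\|_Y=\|u-u(0)\|_X$. Thus

$$
X=B^{1/2}_{2,1}+W^{1,1}\subset C[0,1],\qquad Y=B^{-1/2}_{2,1}+L^1 .
$$

Smooth functions are dense in both spaces.

**Proposition 3.1.**

*(i) For each $l\ge0$, any $u\in X$ splits as $u=u^\flat+u^\sharp$, with*
$$\|u^\flat\|_\infty+2^{-l}\|\partial_tu^\flat\|_2+2^l\|u^\sharp\|_2\lesssim\|u\|_X.$$
*In particular, $X\subset H^{1/4}\subset Z$.*

*(ii) Multiplication extends to bounded maps $X\times Y\to Y$ and $X\times X\to X$.*

*(iii) The convolution $K*u=\int_0^tK(t-s)u(s)\,ds$ satisfies $\|K*u\|_X\lesssim\|K\|_1\|u\|_X$.*

*(iv) Continuous gluing of functions of class $X$ along a fixed finite partition is a bounded operation.*

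**Proof.** (i) Let $u^\flat$ be $\sum_{j\le l}\lambda_ju_j$ plus the piecewise linear interpolant of $u_*$ with mesh $4^{-l}$.

(ii) If $v\in W^{1,1}$, then $uv'\in L^1$. If $v$ is an $l$-atom, write

$$
uv'=(u^\flat v)'-(u^\flat)'v+u^\sharp v'.
$$

By (i), $u^\flat v$ is $O(\|u\|_X)$ times an $l$-atom, and the last two terms are $O(\|u\|_X)$ in $L^1$. The second claim follows from the Leibniz rule.

(iii) and (iv) are clear for $W^{1,1}$ and for atoms that vanish at both endpoints. Any $j$-atom differs from a bounded multiple of such an atom by two boundary bumps of width at most $4^{-j}$, which are bounded in $W^{1,1}$. $\square$

For a continuous function $f$ from $\Sigma$ to a Banach space $E$, set

$$
[f]_E=\|f(\infty)\|_E+\sum_{j\ge0}{\rm diam}_E\,f(A_j).
$$

This norm controls $\sup\|f\|_E$, and it is submultiplicative up to a constant under bounded bilinear products.

We use three Banach spaces of continuous functions on $\Sigma$ whose distributional $\bar\partial$-derivative is a function supported in $\Omega$. Their norms are

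$$
\begin{aligned}
\|\varphi_0\|_{\mathcal D}&=[\varphi_0]+\sup|p|^8|\bar\partial\varphi_0|,\\
\|\varphi\|_{\mathcal X}&=[\varphi]_X+[p\varphi]_{L^2}+\sup|p|^8\|e^{-p^2t}\bar\partial\varphi\|_X,\\
\|N\|_{\mathcal Y}&=[N]_Y+\sup|p|^8\|e^{-p^2t}\bar\partial N\|_Y .
\end{aligned}
$$

Elements of $\mathcal D$ are matrix valued. Elements of $\mathcal D$ and $\mathcal X$ are required to vanish at $p=\infty$. Evaluation at a fixed time is bounded from $\mathcal X$ to $\mathcal D$.

A *window of scale* $\kappa=2^n\geq1$ is an interval $J=[t_1,t_1+\kappa^{-2}]$. Eq. (2.3) is invariant under the rescaling

$$
g^J=\kappa^{-1}g(t_1+\kappa^{-2}t),\quad h^J=\kappa^{-2}h(t_1+\kappa^{-2}t),\quad \varphi^J=\varphi(t_1+\kappa^{-2}t,\kappa p).
$$

**Proposition 3.2.** *The maps $g\mapsto g^J$, $h\mapsto h^J$, $\varphi\mapsto\varphi^J$ and $\varphi_0\mapsto\varphi_0(\kappa\,\cdot)$ are uniformly bounded on $Z$, $Y$, $\mathcal X$ and $\mathcal D$, respectively. The image of a fixed element tends to zero as $\kappa\to\infty$, uniformly in $J\subset[0,1]$.*

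**Proof.** Boundedness on $Z$ follows from the multiplier property. The change of time takes a $j$-atom to a $(j-n)$-atom if $j\ge n$, and to a bounded element of $W^{1,1}$ otherwise. This gives boundedness on $X$ and $Y$. Convergence in $Z$ and $Y$ follows by density.

Since $\kappa A_j\subset A_{j+n}$, the sums of diameters are bounded by tails of convergent series. The value of $p\varphi^J$ at infinity contributes the $L^2(J)$ norm of a fixed function. The $\bar\partial$-terms gain a factor $\kappa^{-7}$. $\square$

### (b) Functions of the half derivative

Let $D=\partial_t^{1/2}$ be the causal operator with Laplace symbol $\sqrt s$, so that $D^{-1}f=(\pi t)^{-1/2}*f$. Let

$$
\Pi=\{2+re^{i\vartheta}:r\ge0,\ |\vartheta|\le3\pi/8\},\qquad T_\zeta u=u+\zeta^2e^{\zeta^2t}*u .
$$

For a bounded analytic function $\Phi:\Pi\to X$, define

$$
\Phi(D)=\frac1{\pi i}\int_{\partial\Pi}T_\zeta\Phi(\zeta)\,\frac{d\zeta}\zeta, \tag{3.1}
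$$

with $\partial\Pi$ oriented upwards.

Extend $\Phi(\zeta)$ by zero for $t>1$. Since $T_\zeta$ has symbol $s/(s-\zeta^2)$, the residue theorem shows that, for large ${\rm Re}\,s$, the Laplace transform of $\Phi(D)$ is that of $\Phi(\zeta)$ evaluated at $\zeta=\sqrt s$.

**Proposition 3.3.** *With $[\Phi]_X$ computed on $\Pi$, we have*

$$
\|\Phi(D)\|_X\lesssim[\Phi]_X,\qquad \|\Phi(D)\|_2\lesssim\sum_l2^{-l}\sup_{\Pi\cap A_l}\|\Phi\|_X .
$$

**Proof.** On $\partial\Pi$ we have $|e^{\zeta^2t}|\lesssim e^{-c|\zeta|^2t}$ with an absolute $c>0$. Hence $T_\zeta$ is uniformly bounded on $X$ and on $L^2$. Also,

$$
T_\zeta u^\flat=e^{\zeta^2t}u^\flat(0)+e^{\zeta^2t}*\partial_tu^\flat .
$$

Proposition 3.1(i) with $2^l\sim|\zeta|$ gives $\|T_\zeta u\|_2\lesssim|\zeta|^{-1}\|u\|_X$. This proves the convergence of (3.1) and the second bound.

For the first bound, write

$$
\Phi(\zeta)=\Phi(\infty)+\sum_{j\ge1}\frac{4^j}{4^j+\zeta^2}\big(\Phi(2^j)-\Phi(2^{j+1})\big)+\rho(\zeta).
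$$

On $\Pi\cap A_l$, the fraction equals $\mathbf 1_{j\ge l}+O(4^{-|j-l|})$. Therefore $\sum_l\sup_{\Pi\cap A_l}\|\rho\|_X\lesssim[\Phi]_X$, and (3.1) for $\rho$ converges absolutely in $X$. Each fraction acts as convolution with $4^je^{-4^jt}$, so Proposition 3.1(iii) completes the proof. $\square$

### (c) The linear problem

**Proposition 3.4.** *For $f\in Z$, $N\in\mathcal Y$ and $\varphi_0\in\mathcal D$, there is a unique pair $(y,\varphi)\in Y\times\mathcal X$ such that*

$$
\varphi_t-p^2\varphi=pf+y+N,\qquad\varphi(0)=\varphi_0 . \tag{3.2}
$$

*It has the following properties.*

*(i) $\|y\|_Y+\|\varphi\|_{\mathcal X}\lesssim\|f\|_Z+\|N\|_{\mathcal Y}+\|\varphi_0\|_{\mathcal D}$, and $p\varphi\to-f$ in $L^2$ as $p\to\infty$.*

*(ii) Uniqueness also holds among bounded solutions of (3.2) considered only for real $p\ge1$.*

*(iii) If $f=0$, $N=0$ and $\varphi_0$ is analytic, then $|\varphi(1,p)|\lesssim|p|^{-2}\|\varphi_0\|_{\mathcal D}$.*

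**Proof.** *Uniqueness.* Suppose the data vanish, and put $v=\int_0^ty$. Then

$$
\int_0^1\varphi(t,p)\,dt=\int_0^1e^{p^2(1-t)}v(t)\,dt .
$$

The right side is entire of exponential type in $z=p^2$. It is bounded for ${\rm Re}\,z\le0$ and, by hypothesis, for $z>0$. By the Phragmén–Lindelöf principle it is constant, hence zero. Thus $v=0$ and $\varphi=0$.

*Analytic data.* Suppose that $N$ and $\varphi_0$ are analytic. Put $n(p)=\varphi_0(p)+\int_0^tN(p)$ and

$$
G_p(\zeta)=\frac{n(p)-n(\zeta)}{\zeta^2-p^2},\qquad \Phi_p(\zeta)=\zeta^2G_p(\zeta)=n(p)-n(\zeta)+p^2G_p(\zeta).
$$

Define

$$
\varphi=-(p+D)^{-1}f+\Phi_p(D),\qquad v=-D^{-1}f-n(D),\qquad y=v' . \tag{3.3}
$$

The Laplace transform shows that

$$
\varphi-p^2\int_0^t\varphi=p\int_0^tf+v+n(p). \tag{3.4}
$$

We first estimate the terms containing $f$. For $p\in A_j$, we have $|p+\sqrt{i\tau}|\gtrsim2^j+2^l$ on the spectrum of $f_l$. So the symbol $(p+\sqrt{i\tau})^{-1}$ varies by $O(2^j(2^j+2^l)^{-2})$ over $A_j$. By Plancherel's theorem, the diameters over $A_j$ of $(p+D)^{-1}f_l$ in $X$, and of $p(p+D)^{-1}f_l=f_l-D(p+D)^{-1}f_l$ in $L^2$, are both $O(2^{-|j-l|}\|f_l\|_2)$. These bounds sum to $O(\|f\|_Z)$, and the limits at infinity are $0$ and $f$. In addition, $D^{-1}f=(1+D^{-1})(1+D)^{-1}f\in X$.

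Next, put $e_j=\sum_l2^{-|j-l|/2}\,{\rm diam}_X\,n(A_l)$, so that $\sum e_j\lesssim[n]_X$. Let $p\in A_j$ and $\zeta\in\Pi\cap A_l$. Then $|p+\zeta|\gtrsim|p|+|\zeta|$ and ${\rm dist}(\zeta,\partial\Sigma)\gtrsim|\zeta|$. Summing diameters between the two blocks, and using Cauchy's estimate when $p$ is close to $\zeta$, we get

$$
\|G_p(\zeta)\|_X\lesssim\frac{2^{|j-l|/2}e_j}{4^j+4^l}. \tag{3.5}
$$

For $p,p'\in A_j$, it follows that

$$
\Phi_p(\zeta)-\Phi_{p'}(\zeta)=\big(n(p)-n(p')\big)\mathbf 1_{l>j}+O\big(2^{-3|j-l|/2}e_j\big).
$$

Hence $[\Phi_p-\Phi_{p'}]_X\lesssim e_j$. In the same way, $[\Phi_p]_X\lesssim\sum_{l\ge j}e_l$, which tends to zero. Proposition 3.3 now gives $[\Phi_p(D)]_X\lesssim[n]_X$, with value zero at infinity. It also gives $\|n(D)\|_X\lesssim[n]_X$ and

$$
\|p\,\Phi_p(D)\|_2\lesssim\sum_l2^{j-l}\,\frac{4^l\,2^{|j-l|/2}}{4^j+4^l}\,e_j\lesssim e_j .
$$

This proves (i). By (3.4), $\varphi$ is continuous in $p$ and analytic in the interior of $\Sigma$. Setting $t=0$ and letting $p\to\infty$ in (3.4) gives $v(0)=0$, so (3.2) holds.

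In case (iii), $n$ is independent of $t$, and (3.1) becomes

$$
\varphi(1,p)=\frac1{\pi i}\int_{\partial\Pi}e^{\zeta^2}G_p(\zeta)\,\zeta\,d\zeta .
$$

The argument for (3.5) also gives $|G_p|\lesssim|p|^{-2}\sup|\varphi_0|$, which proves (iii).

*General data.* Let $\mathcal C\nu(p)=\frac1\pi\iint_\Omega\frac{\nu(z)}{p-z}\,dA(z)$. Then $\bar\partial\mathcal C\nu=\nu$. If $\nu=O(|z|^{-3})$, then $\mathcal C\nu$ is continuous and $O(1/|p|)$. Define $\nu$ by

$$
e^{-p^2t}\nu=\bar\partial\varphi_0+\int_0^te^{-p^2t'}\bar\partial N\,dt' .
$$

This satisfies the bound required of $\bar\partial\varphi$ in $\mathcal X$. Since $\|e^{p^2t}\|_X\lesssim|p|^2$ on $\Omega$, both $\|\nu\|_X$ and $\|\bar\partial N\|_Y$ are $O(|p|^{-6})$.

The moments $m_i=\frac1\pi\iint z^i\nu\,dA$, $i=0,1$, therefore lie in $X$, and

$$
(\partial_t-p^2)\mathcal C\nu=\mathcal C\bar\partial N-pm_0-m_1,\qquad p\,\mathcal C\nu=m_0+O(1/|p|).
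$$

Let $(y,\psi)$ solve the problem with the analytic data $f+m_0$, $N-\mathcal C\bar\partial N+m_1$ and $\varphi_0-\mathcal C\bar\partial\varphi_0$. Then $(y,\psi+\mathcal C\nu)$ solves (3.2) and satisfies (i). $\square$

### (d) The nonlinear problem

From now on, data and unknowns take symmetric values. Given $(g,\varphi_0)$, let $\mathcal T(h,\varphi)=(\tilde h,\tilde\varphi)$, where $(i\tilde h,\tilde\varphi)$ solves (3.2) with $f=\omega g$ and with $N$ as in (2.3). The fixed points of $\mathcal T$ are exactly the solutions of (2.3) in $Y\times\mathcal X$ with initial value $\varphi_0$.

**Proposition 3.5.** *There are absolute constants $\delta_0,r_0>0$ with the following property. If $\delta=\|g\|_Z+\|\varphi_0\|_{\mathcal D}<\delta_0$, then $\mathcal T$ is a contraction of the ball of radius $r_0$ in $Y\times\mathcal X$. Its fixed point is real analytic in $(g,\varphi_0)$. It is the sum of a series of odd homogeneous terms, and the term of degree $n$ has norm $\lesssim(\delta/\delta_0)^n$. Moreover, $2ik\varphi\to g$ in $L^2$ as $k\to\infty$.*

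**Proof.** We claim that $N$ is a bounded real-trilinear expression from $Z\times Y\times\mathcal X$ to $\mathcal Y$. The terms $gg^\dagger\varphi$, $\varphi g^\dagger g$ and $(p\varphi)g^\dagger\varphi$ are estimated by $L^2\cdot L^2\cdot L^\infty\subset L^1$. The term $\varphi h^\dagger\varphi$ is estimated by Proposition 3.1(ii). In $\bar\partial N$, we attach $|p|^8e^{-p^2t}$ to the differentiated factor, and the extra $p$ to the undifferentiated $\varphi$. This proves the claim.

By Proposition 3.4, the equation $u=\mathcal Tu$ has the form $u=L(g,\varphi_0)+B(g,u)$, with $L$ bounded linear and $B$ bounded cubic. The contraction principle applies in the complexified spaces and gives an odd, bounded, holomorphic solution on a ball. Cauchy's estimates bound its Taylor terms. The last assertion is Proposition 3.4(i). $\square$

**Proposition 3.6.** *Let $Q$ be a solution as in Proposition 2.1 with $T=1$. Suppose that $(h,\varphi)\in Y\times\mathcal X$ solves (2.3) with $g=Q(0,\cdot)$, and that $\varphi(0,p)=\varphi^Q(0,p)$ for all large real $p$. Then $h=Q_x(0,\cdot)$, and $b=\varphi a$ for $p\in\Sigma$ with $\eta\ge0$.*

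**Proof.** Put $h^Q=Q_x(0,\cdot)$, and divide $[0,1]$ into windows of a large scale $\kappa$. By Proposition 3.2 and Sec. 2(b), the rescalings of both $(h,\varphi)$ and $(h^Q,\varphi^Q)$ lie in the ball of Proposition 3.5 on every window, and the data are small.

On the first window, let $\mathcal T$ be the map with data $(g^J,\varphi^J(0))$. Consider the pairs in the ball whose first component is $(h^Q)^J$ and whose second component equals $(\varphi^Q)^J$ for real $p$. They form a nonempty closed set. This set is invariant under $\mathcal T$ by Proposition 3.4(ii), because $\varphi^Q$ solves (2.3) for real $p$. It therefore contains the fixed point $(h^J,\varphi^J)$.

Repeating the argument on each window gives $h=h^Q$, and $\varphi=\varphi^Q$ for large real $p$. Analytic continuation gives $b=\varphi a$. $\square$

## 4. Nonlinearizable boundary conditions

### (a) The map from Dirichlet to Neumann data

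**Theorem 4.1.** *Let $\alpha^2=\beta^2=1$, $0<T<\infty$ and $Q_{\rm in}\in\mathcal S(\mathbb R^+)$. The map $g\mapsto Q_x(0,\cdot)$, defined on compatible data by Proposition 2.1, has a unique continuous extension*

$$
\Lambda:\ B^0_{2,1}(0,T)\longrightarrow B^{-1/2}_{2,1}(0,T)+L^1(0,T).
$$

*The map $\Lambda$ is real analytic. Near any point, it is obtained by composing finitely many of the convergent series of Proposition 3.5.*

*Every pair $(g,\Lambda g)$ satisfies the global relation in the following sense. For some $\kappa$, Eq. (2.3) with $\varphi(0)=\varphi_{\rm in}$ has a solution on $[0,T]\times\kappa\Sigma$ that is analytic for ${\rm Im}\,k>0$ and tends to zero as $k\to\infty$, uniformly in $t$.*

**Proof.** By scaling, we may take $T=1$. Compatible data are dense in $Z$, since adding an element of $C_c^\infty(0,1)$ preserves compatibility.

We use absolute constants $\varepsilon\le\delta<\delta_0/2$, to be fixed in Step 2. We take $\delta$ so small that data of norm at most $2\delta$ give $|\varphi|\le1/2$ in Proposition 3.5.

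Fix $g_*\in Z$. Divide $[0,1]$ into intervals of length $4^{-n_0}$, on each of which $\|g_*\|_{L^2}<\varepsilon$. Say that a partition point $\tau$ is *reached* if there are a neighbourhood $\mathcal O$ of $g_*$ and a division of $[0,\tau]$ into windows of nondecreasing scales with the following property. For all $g\in\mathcal O$, Proposition 3.5 applies on these windows successively, starting from $\varphi_{\rm in}$, with

$$
\|g^J\|_Z\le\varepsilon,\qquad\|\varphi^J(0)\|_{\mathcal D}\le\delta. \tag{4.1}
$$

The solution on each window is then analytic in $g\in\mathcal O$. The point $0$ is reached trivially. We show that if $\tau$ is reached, then so is the next partition point $\tau'$.

*Step 1: choice of scale.* Take $\kappa$ large, and then shrink $\mathcal O$, so that the following hold for all $g\in\mathcal O$.

1. $\kappa\ge\kappa_0(\varepsilon,Q_{\rm in})$, $\|\varphi_{\rm in}(\kappa\,\cdot)\|_{\mathcal D}\le\varepsilon$ and $\|\varphi(\tau,\kappa\,\cdot)\|_{\mathcal D}\le\delta$.
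2. $\|g\|_{L^2(\tau,\tau')}\le\varepsilon$, and $\|g^J\|_Z\le\varepsilon$ for all windows of scale $\kappa$.
3. $|k|\int_0^\tau|F|\,dt\le\varepsilon^2/2$ on $\kappa\Sigma$.

Conditions 1 and 2 can be met by Proposition 3.2 and continuity. For condition 3, note that $|k|F$ is a quadratic expression in $g$ and $k\varphi$ with bounded coefficients. On the finitely many earlier windows, $2ik\varphi\to g$ in $L^2$. By (2.7), therefore, $|k|\int_0^\tau|F|\to0$ for $g=g_*$. Moreover, $k\varphi\in L^2$ depends continuously on $g$, uniformly in $k$.

*Step 2: the scale can be kept fixed.* Divide $[\tau,\tau']$ into windows of scale $\kappa$. Suppose that (4.1) holds up to and including a window $J$ that ends at $t_*$. We claim that $\|\varphi^J(1)\|_{\mathcal D}\le\delta$. By continuity, it suffices to consider compatible $g\in\mathcal O$.

For such $g$, Proposition 3.6 identifies our solution on $[0,t_*]$ with the one coming from $Q$. Conditions 2 and 3, together with (2.7), give (2.8). So Proposition 2.2 applies. It shows that

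$$
{\rm diam}\,\varphi^J(1,A_j)\lesssim\varepsilon\qquad\text{for all }j, \tag{4.2}
$$

and that the $\bar\partial$-terms in $\|\varphi^J(0)\|_{\mathcal D}$ and $\|\varphi^J(1)\|_{\mathcal D}$ are $O(\varepsilon)$.

We use (4.2) for $j<j_0$. For $j\ge j_0$, we use instead that $\varphi^J$ equals its linear term up to $O(\delta^3)$ in $\mathcal X$. In that linear term, the data $g^J$ and $\mathcal C\bar\partial\varphi^J(0)$ contribute $O(\varepsilon)$. The remaining datum is analytic and of norm $O(\delta)$. By Proposition 3.4(iii), it contributes $O(\delta|p|^{-2})$ at time $1$. Altogether,

$$
\|\varphi^J(1)\|_{\mathcal D}\le C\big(\delta^3+4^{-j_0}\delta+(j_0+1)\varepsilon\big)
$$

with an absolute constant $C$. Choose $\delta$, then $j_0$, then $\varepsilon$, so that each of the three contributions is at most $\delta/3$. This proves the claim, and by induction $\tau'$ is reached.

*Step 3: conclusion.* After finitely many steps, the point $1$ is reached. By Proposition 3.1(iv), the pieces of $h$ glue to an analytic map $\mathcal O\to Y$. By Proposition 3.6, this map equals $Q_x(0,\cdot)$ on compatible data. By density, the maps built near different points $g_*$ agree on overlaps, and the extension is unique. The pieces of $\varphi$ give the stated solution of (2.3). $\square$

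**Corollary 4.2.** *The spectral function $S(k)=e^{2ik^2T\hat\sigma_4}\mu_2^{-1}(0,T,k)$ of [4] is determined by $Q_{\rm in}$ and $g$ alone. It extends to a function that is entire in $k$ and real analytic in $g\in B^0_{2,1}(0,T)$.*

**Proof.** The matrix $\mu_2(0,t,k)$ solves the $t$-part of the Lax pair and equals the identity at $t=0$. With $h=\Lambda g$, the coefficients of this linear equation lie in $Y$. They are polynomial in $k$ and analytic in $g$. By Propositions 3.1(ii) and 3.2, the Neumann series converges in $X$ on short windows, locally uniformly in $(k,g)$. $\square$

### (b) Convergence of the effective characterization

Put $\|g\|_T=\|\sqrt T\,g(T\,\cdot)\|_Z$. By the multiplier property, $\|g\|_T\lesssim\|g\|_{\dot B^0_{2,1}(\mathbb R)}$ uniformly in $T$. For an analytic $Y$-valued function $N$, write $N(D)=\partial_t\big[(\int_0^tN)(D)\big]$.

**Theorem 4.3.** *Let $Q_{\rm in}=0$ and $\|g\|_T<\delta_0$. Then*

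$$
\Lambda g=h_1+h_3+h_5+\cdots,\qquad \|T\,h_n(T\,\cdot)\|_Y\lesssim\big(\|g\|_T/\delta_0\big)^n .
$$

*In units where $T=1$, the terms are given by*

$$
h_1=i\omega Dg,\qquad \varphi_1=-\omega(p+D)^{-1}g,
$$

$$
h_n=iN_n(D),\qquad \varphi_n=e^{p^2t}*\big(N_n-N_n(D)\big)\qquad(n\geq3),
$$

*where all indices are odd and*

$$
N_n=-i\alpha\big(gg^\dagger\varphi_{n-2}+\varphi_{n-2}g^\dagger g\big)-\alpha\omega p\sum_{j+l=n-1}\varphi_jg^\dagger\varphi_l+i\alpha\sum_{j+l+l'=n}\varphi_jh_{l'}^\dagger\varphi_l .
$$

**Proof.** Rescale to $T=1$ and apply Proposition 3.5 with $\varphi_0=0$. By Proposition 3.6 and density, the resulting $h$ is $\Lambda g$. The recursion follows by collecting terms of equal degree in (2.3) and using (3.3). $\square$

The $h_n$ are the Taylor coefficients of the Neumann value in the amplitude of $g$. These are the coefficients sought by the perturbative schemes of [4, 8].

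### (c) Optimality of the space

**Theorem 4.4.** *Let $Q_{\rm in}=0$, $T>0$ and $1<r\le\infty$. There is $\chi\in C_c^\infty(0,T)$ for which no estimate*

$$
\Big|\int_0^Th_3(g)\chi\,dt\Big|\le C\|g\|^3_{B^0_{2,r}},\qquad g\in C_c^\infty(0,T), \tag{4.3}
$$

*holds. Hence $\Lambda$ has no $C^3$ extension to a neighbourhood of zero in $B^0_{2,r}$, even with values in distributions.*

**Proof.** It suffices to consider the scalar case. Fix $t_0\in(0,T)$ and $\chi$ with $\chi(t_0)=1$. In this proof, constants may depend on $\chi$ and $T$. Let $u$ and $v$ solve

$$
\begin{aligned}
iu_t+u_{xx}&=0,& u(0,t)&=g,& u(x,0)&=0,\\
-iv_t+v_{xx}&=0,& v(0,t)&=\chi,& v(x,T)&=0 .
\end{aligned}
$$

Both are smooth and decay rapidly in $x$.

For a nonlinear solution $q$ with zero initial data, integrating $\partial_t\int qv\,dx$ gives

$$
\int_0^T\big(q_x\chi-qv_x\big)\big|_{x=0}\,dt=-2\alpha\iint|q|^2q\,v\,dx\,dt .
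$$

For the datum $\lambda g$ with small real $\lambda$, we have $q=\lambda u+O(\lambda^3)$ in $H^1$. Hence

$$
\int_0^Th_3(g)\chi\,dt=-2\alpha\iint|u|^2u\,v\,dx\,dt. \tag{4.4}
$$

Suppose that (4.3) holds. Replace $g$ by $g+e^{-iL^2t}w(t)$, where $w\in C_c^\infty(0,T)$ and $\|w\|_2=1$. For large $L$, the added term has $B^0_{2,r}$ norm at most $2$.

The corresponding linear solution is $e^{i(Lx-L^2t)}w(t-x/2L)$, up to an error that tends to zero uniformly. Indeed, the error has zero initial and boundary data. Its source is $O(L^{-3/2})$ in $L^2_x$, with time derivative $O(L^{1/2})$. So the error is $O(L^{-3/2})$ in $L^2$ and $O(L^{1/2})$ in $H^2$, and therefore $O(L^{-1})$ in $L^\infty$.

By the Riemann–Lebesgue lemma, the double integral in (4.4) tends, as $L\to\infty$, to

$$
\iint|u|^2u\,v\,dx\,dt+2\int_0^T|w|^2\ell\,dt,\qquad \ell(t)=\int_0^\infty uv\,dx .
$$

Concentrating $|w|^2$ at $t_0$ gives $|\ell(t_0)|\le C(1+\|g\|_{B^0_{2,r}})^3$. Since $\ell$ is linear in $g$, it follows that

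$$
|\ell(t_0)|\le C\|g\|_{B^0_{2,r}} . \tag{4.5}
$$

On the other hand, $\ell'=\omega\chi Dg+ig\,v_x(0,t)$. Integration by parts gives

$$
\ell(t_0)=\omega\,(D^{-1}g)(t_0)+O(\|g\|_1).
$$

Take a nonzero function $\psi\ge0$ in $C_c^\infty(1,2)$ and a large $j_1$, and put

$$
g_n(t)=\sum_{j=j_1+1}^{j_1+n}2^j\psi\big(4^j(t_0-t)\big).
$$

Then $\|g_n\|_1\le C$, while $(D^{-1}g_n)(t_0)$ is a fixed positive multiple of $n$. The $l$-th frequency piece of the $j$-th summand has $L^2$ norm $O(2^{-|j-l|})$, so $\|g_n\|_{B^0_{2,r}}\le Cn^{1/r}$. This contradicts (4.5). $\square$

**Remark 4.5.** The proofs apply to symmetric matrices of any fixed size. For compatible data, Proposition 2.1 and Corollary 4.2 supply the solution and the spectral function $S(k)$ that Theorem 3.1 of [4] takes as given. The residue conditions of that theorem still use its assumption of simple zeros. For rough $g$, our results concern the Neumann value and the spectral data, and we make no claim about the solution in the interior. The Neumann problem is not treated here.
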